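\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\C{\mathbb C}
\def\p{\partial}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\dd{\mathrm d}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}
\def\res{\mathop{\mathrm{res}}}

\title{$SL(N,\C)/SU(N)$-WZNW correlators from Toda theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the relation between the $H_3^+$ model and Liouville theory from
$sl_2$ to $sl_N$. For $n$ primary fields of arbitrary spins on the sphere, we
construct an integral transform made of $N-1$ Fourier transforms. We prove
that, at every non-critical level, it turns the KZ equations into the Ward and
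null-vector equations of a Toda correlator with
$\frac12(n-2)N(N-1)-(N-1)$ degenerate fields. The corresponding identity between
correlators is derived from the functional integral. For $N=3$ the kernel
contains a level-dependent power of a resultant, which was absent from an
earlier ansatz known to fail away from the critical level. At the critical level
the transform separates the variables of the $sl_N$ Gaudin model.
\end{abstract}

\section{Introduction}

Toda theory and the $SL(N,\C)/SU(N)$-WZNW model are the basic non-rational
conformal field theories with $W_N$ and $\widehat{sl}_N$ symmetry. For $N=2$
they are Liouville theory and the $H_3^+$ model. Ribault and Teschner \cite{RT},
building on \cite{St}, showed that a Fourier transform turns any $H_3^+$
correlator on the sphere into a Liouville correlator with additional degenerate
fields. Their relation was derived from the functional integral and extended to
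higher genus in \cite{HS}, extended to conformal blocks in \cite{FGT}, and
established probabilistically in \cite{GKR}. It underlies the quantum analytic
Langlands correspondence of \cite{GT}.

Less is known for $N\geq3$. Ribault \cite{Ri} wrote the $sl_3$
Knizhnik--Zamolodchikov (KZ) equations in Sklyanin's variables, and found that
they agree with $W_3$ null-vector equations only at the critical level.
Functional integral reductions of the $sl_3$ model to a Bershadsky--Polyakov
theory, and further relations to $W_3$ based on different free-field
realizations, were studied in \cite{CHR,CGHL}. Jeong and Lee \cite{JL} obtained
from gauge theory an integral relation between $\widehat{sl}_N$ and $W_N$ blocks
at generic level, for two generic fields and otherwise semi-degenerate ones. The
classical separation of variables for connections of any rank has recently been
developed in \cite{DDX,CX}, where its quantization is proposed as a problem.

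In this paper we treat any rank, any non-critical level, and any number of fields
with arbitrary spins. To our knowledge, no invertible transform between the KZ
and null-vector equations was known in this generality, even for four generic
fields of $sl_3$. As in \cite{St,Ri}, the equivalence of the equations is an
algebraic statement, and we prove it as a theorem. The identity between the
physical correlators has a different status. We know of no bootstrap or
probabilistic construction of the WZNW correlators for $N\geq 3$, and we derive
that identity by the formal functional integral method of \cite{HS}.

Two ideas are taken from the Langlands program. The first is that a Whittaker
coefficient for $GL_N$ is an iterated Fourier transform. It goes back to
Piatetski-Shapiro and Shalika \cite{Sh}, and was made geometric by Drinfeld and
Laumon \cite{La}. Its relation to Sklyanin's variables for $N=2$ is due to Frenkel
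\cite{Fr}. The second is that Whittaker coefficients of conformal blocks are
computed by Drinfeld--Sokolov reduction (see \cite{GLC} for the critical level),
with zeros of the character producing degenerate representations \cite{AF}. A
recent use of such twists for $N=2$ is in \cite{Irr}. What we add is the explicit
transform, the differential equations for its image, and the proof that they are
equivalent to the KZ equations.

\paragraph{Plan of the paper.}
Section 2 recalls the two theories, writes the Toda equations as a finite linear
system, and defines the transform. Section 3 states the main result,
eq.~(\ref{main}), proves the theorem in four steps, and gives the functional
integral derivation. It ends with the cases $N=2,3$ and a comparison with
\cite{RT,Ri}. Section 4 deals with the critical level.

\section{Review of Toda theory and the $SL(N,\C)/SU(N)$ model}

Let $\ep_1,\dots,\ep_N$ be the standard basis of $\C^N$ and
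$\mathbf 1=\sum_r\ep_r$. The simple roots are $e_r=\ep_r-\ep_{r+1}$, the
fundamental weights are $\omega_r$, and $\rho$ has components
$\rho_r=\frac{N+1}2-r$. The level $k$ and the Toda coupling $b$ are related by
$b^{-2}=k-N$, and we set
\begin{equation}
\ka=N-k=-b^{-2},\qquad q=1-\ka,\qquad M=\tfrac12(n-2)N(N-1)-(N-1).
\end{equation}
We assume $M\geq1$, that is $n\geq3$ for $N\geq 3$ and $n\geq4$ for $N=2$. The
$n$-th field sits at $z_n=\infty$. The indices $i,i'$ run from $1$ to $n-1$, and
$a,a'$ from $1$ to $M$. When discussing differential equations we display only
the holomorphic dependence.

\subsection{Toda theory}

Toda theory has the action
\begin{equation}
S^T=\int d^2t\,\Big(\frac1{2\pi}(\p\phi,\bar\p\phi)
+\mu_T\sum_{r=1}^{N-1}e^{b(e_r,\phi)}\Big),
\end{equation}
the background charge $(b+b^{-1})\rho$, and primary fields
$V_\alpha=e^{(\alpha,\phi)}$. It is convenient to adjoin one decoupled free boson.
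We then have $N$ currents with $I_r(t)I_s(t')\sim\ka\delta_{rs}/(t-t')^2$, and the
chiral algebra is generated by the fields $U_l$ in \cite{FL}
\begin{equation}\label{miura}
(q\p+I_N)\cdots(q\p+I_1)=\sum_{l=0}^NU_l(t)\,(q\p)^{N-l}.
\end{equation}
The stress tensor is $(U_1^2-2U_2)/2\ka$ up to a total derivative.

An exponential field at which $I_r$ has residue $\nu_r$ is the product of a field
of the extra boson and of $V_\alpha$, where $\alpha$ is the traceless part of
$-b\nu$. At such a field $U_l$ has a pole of order $l$. Its leading coefficient
$\chi_l(\nu)$ is found by putting $I_r=\nu_r/t$ in (\ref{miura}), which gives
$U_l=\chi_l(\nu)t^{-l}$.

\subsubsection{Degenerate fields and null-vector equations}

The field $V$ with $\nu=\ka\ep_N$ has Toda momentum $-b^{-1}\omega_{N-1}$ and obeys
$\p V={:}I_NV{:}$. Let $U'_l$ be defined by (\ref{miura}) for the $N-1$ currents
$I_1,\dots,I_{N-1}$, with $U'_N=0$. Then
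\begin{equation}\label{rec}
U_l=U_l'+I_NU'_{l-1}+q\,\p U'_{l-1}.
\end{equation}
The $U'_l$ are regular at $V$. Since $q+\ka=1$, it follows that
\begin{equation}\label{UV}
U_l(t)V(y)=\frac{\ka\,U'_{l-1}V(y)}{t-y}+U'_lV(y)+\p_y\big(U'_{l-1}V(y)\big)+O(t-y).
\end{equation}
The residue shows that $U'_{l-1}V$ is a $W$-descendant of $V$. Thus (\ref{UV}) is
a set of relations among descendants, and it holds in the irreducible degenerate
representation.

Consider the correlator
\begin{equation}\label{toda}
\Omega^T=\Big\langle V_{\alpha_n}(\infty)\prod_iV_{\alpha_i}(z_i)
\prod_aV_{-b^{-1}\omega_{N-1}}(y_a)\Big\rangle,\qquad
\Psi=\prod_{a<a'}y_{aa'}^{\ka/N}\;\Omega^T ,
\end{equation}
where $y_{aa'}=y_a-y_{a'}$ and the prefactor comes from the extra boson. Let
$\Psi_l(t)$ be $\Psi$ with $U_l(t)$ inserted, and put
\begin{equation}\label{nu}
\nu_i=-b^{-1}\alpha_i,\qquad
\nu_\infty=b^{-1}\alpha_n-2q\rho+\tfrac{\ka M}N\mathbf 1 .
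\end{equation}
The Ward identities say that $\Psi_1(t)=\sum_a\ka\Psi/(t-y_a)$, and that each
$\Psi_l(t)$ is rational in $t$, with poles only at the $z_i$ and $y_a$, and
\begin{equation}\label{W1}
\Psi_l(t)=\begin{cases}
\chi_l(\nu_i)\Psi\,(t-z_i)^{-l}+O\big((t-z_i)^{1-l}\big), & t\to z_i,\\
\chi_l(\nu_\infty)\Psi\,t^{-l}+O(t^{-l-1}), & t\to\infty,\\
\ka X_{l,a}\,(t-y_a)^{-1}+Y_{l,a}+O(t-y_a), & t\to y_a .
\end{cases}
\end{equation}
The last line defines $X_{l,a}$ and $Y_{l,a}$. By (\ref{UV}), the null-vector
equations are
\begin{equation}\label{W2}
X_{l+1,a}=Y_{l,a}-\p_{y_a}X_{l,a}\quad(1\leq l\leq N),\qquad X_{N+1,a}=0 .
\end{equation}
Finally $U_1$ is regular at $z_i$, so that $L_{-1}=\p_{z_i}$ reads
\begin{equation}\label{W3}
\ka\,\p_{z_i}\Psi=-\res_{t=z_i}\Psi_2(t).
\end{equation}
For $N=2$, eliminating $\Psi_2$ gives the Belavin--Polyakov--Zamolodchikov equations.

\subsection{The $SL(N,\C)/SU(N)$ model}

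The field of this model is a positive Hermitian matrix of unit determinant. It can
be parametrized by a Cartan field $\phi$ and an upper unitriangular matrix $\Gamma$
\cite{GK}. Including the anomaly of the measure, the first-order action is
\begin{equation}\label{act}
S=\int d^2t\,\Big(\frac{(\p\phi,\bar\p\phi)}{2\pi}
+\frac1\pi\sum_{r<s}\big(\beta_{rs}(\Gamma^{-1}\bar\p\Gamma)_{rs}-{\rm c.c.}\big)
+\mu_T\sum_{r<s}|\beta_{rs}|^2e^{b(\phi_r-\phi_s)}\Big),
\end{equation}
with background charge $b\rho$. After adjoining a decoupled trace current, under
which all fields are neutral, the currents satisfy
\begin{equation}
J_{rs}(t)J_{r's'}(t')\sim
\frac{-k\,\delta_{rs'}\delta_{sr'}+\delta_{rs}\delta_{r's'}}{(t-t')^2}
+\frac{\delta_{sr'}J_{rs'}(t')-\delta_{rs'}J_{r's}(t')}{t-t'} .
\end{equation}
The primary fields $\Phi^j(g|z)$ depend on a traceless spin $j\in\C^N$ and on
$g\in SL(N,\C)$. For lower triangular $\lambda$ they obey
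\begin{equation}\label{hom}
\Phi^j(g\lambda|z)=\prod_r|\lambda_{rr}|^{-2(j,\ep_r)}\,\Phi^j(g|z).
\end{equation}
The zero modes act by the generators $D_{rs}$ of left multiplication on $g$. Up to
normalization, $\Phi^j(1|z)$ is represented in (\ref{act}) by
$\delta(\Gamma(z))\,e^{b(j+2\rho,\phi(z))}$, with the delta function at the identity.

\subsubsection{The KZ equations}

The correlator
\begin{equation}
\Omega(g_1,\dots,g_n)=\langle j_n|\,g_n^{-1}\prod_i\Phi^{j_i}(g_i|z_i)\,|0\rangle
\end{equation}
obeys (\ref{hom}) in each argument and is invariant under simultaneous left
multiplication. It therefore reduces to a function of $n$ flags modulo $SL(N,\C)$,
that is, of $M$ variables. These properties are assumed whenever we write $\Omega$.
The KZ equations are
\begin{equation}\label{KZ}
\ka\,\p_{z_i}\Omega=\sum_{i'\neq i}\sum_{r,s}
\frac{D^{(i)}_{rs}D^{(i')}_{sr}}{z_i-z_{i'}}\,\Omega .
\end{equation}

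\subsubsection{The transform}

We now define the analogue of the $\mu$-basis of \cite{RT}. Put
$A(t)=\prod_i(t-z_i)$, $B(t)=\prod_a(t-y_a)$ and
\begin{equation}
\psi_1=\dots=\psi_{N-2}=\frac1A,\qquad \psi_{N-1}=\frac BA .
\end{equation}
Define integers $d_r=1-(r-1)(n-2)$ for $r<N$, and $d_N$ by $\sum_rd_r=1$.
Equivalently,
\begin{equation}\label{d}
d=(n-2)\rho+M\ep_N+\tfrac{1-M}N\mathbf 1,\qquad\text{so that}\quad
\psi_r\sim t^{d_{r+1}-d_r-1}\ \text{ as }t\to\infty .
\end{equation}
Let $w\in SL(N,\C)$ send $\ep_r$ to $\ep_{r+1}$ and $\ep_N$ to $\pm\ep_1$. On weights
it acts by the cyclic permutation. We write $t^d={\rm diag}(t^{d_r})$.

Let $\cN$ be the group of upper unitriangular matrices $h(t)$ over $\C((t^{-1}))$.
It has the additive character
\begin{equation}
\langle\psi,h\rangle=\text{coefficient of $t^{-1}$ in }\sum_r\psi_r(t)h_{r,r+1}(t).
\end{equation}
This character vanishes on the subgroups
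\[
\cN_z=\{h_{rs}\in A\,\C[t]\ \text{for}\ r<s\},\qquad
\cN_\infty=\{h_{rs}=O(t^{d_r-d_s-1})\ \text{for}\ r<s\}.
\]
A generic $h$ has a Birkhoff factorization
\begin{equation}\label{birk}
h\,t^{d-\ep_1}w=p^{-1}\gamma,\qquad p\in SL(N,\C[t]),\quad
\gamma\in SL(N,\C[[t^{-1}]]),\quad\gamma(\infty)=w .
\end{equation}
It exists precisely when the tau function $\tau(h)$ is nonzero \cite{SW}. Here
$\tau(h)$ is the determinant, in monomial bases, of the map sending a row vector of
polynomials $\pi(t)$ to the polynomial part of $\pi h\,t^{d-\ep_1}$. One restricts to
$\deg\pi_r\leq m_r$ with $0\ll m_1\ll\dots\ll m_N$, and the result is independent of
the $m_r$ up to sign.

Let $\Xi=\cN_z\backslash\{h:\tau(h)\neq0\}/\cN_\infty$. It carries the quotient Haar
form $[dh]$. We normalize it by the bases $t^mE_{rs}$ of the Lie algebras of $\cN$
and $\cN_\infty$, and $t^mAE_{rs}$ of that of $\cN_z$, where $E_{rs}$ are matrix
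units. For $N\leq3$ this simply means
\begin{equation}\label{slice}
h_{rs}=\sum_{m=d_r-d_s}^{n-2}\xi_{rs,m}t^m,\qquad [dh]=\prod \dd\xi_{rs,m}.
\end{equation}
With $\Delta=\prod_{i<i'}(z_i-z_{i'})$, the transform is
\begin{align}
\cT\Omega(y|z)&=|\cP|^2\int_\Xi\big|[dh]\big|^2\,e^{\langle\psi,h\rangle-{\rm c.c.}}\,
|\tau(h)|^{-2k}\,\Omega\big(p(z_1),\dots,p(z_{n-1}),w\big),\label{T}\\
\cP&=\Delta^{N(N-1)/2}\prod_{i,r}\Big(\res_{t=z_i}\psi_r\Big)^{(\omega_r,\,j_i+2\rho)} .
\end{align}
The integral is taken one row of $h$ at a time, beginning with the first.

\section{WZNW correlators from Toda theory}

Our main result is the relation
\begin{equation}\label{main}
\boxed{\quad\cT\Omega(y|z)=C\,|\Theta|^2\,
\Big\langle V_{\alpha_n}(\infty)\prod_{i=1}^{n-1}V_{\alpha_i}(z_i)
\prod_{a=1}^MV_{-b^{-1}\omega_{N-1}}(y_a)\Big\rangle\quad}
\end{equation}
with the following ingredients.
\begin{enumerate}
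\item The twist function is
\begin{equation}
\Theta=\Big(\Delta^{(\rho,\rho)}\prod_{a<a'}y_{aa'}^{\frac{N-1}N}
\prod_{i,a}(z_i-y_a)^{-\frac{N-1}2}\Big)^{1/b^2},\qquad b^2=\frac1{k-N}.
\end{equation}
\item The Toda momenta are
\begin{equation}\label{alpha}
\alpha_i=b(j_i+2\rho)+b^{-1}\rho,\qquad
\alpha_n=b(wj_n-k\omega_1+2\rho)+b^{-1}\rho .
\end{equation}
\item The factor $C$ is independent of the positions. It depends on the
normalization of the fields, and we do not compute it.
\end{enumerate}

Let $\cK$ be the skew field of fractions of the ring of differential operators in
the $y_a$ with coefficients rational in $y$ and $z$. For the differential equations,
the content of (\ref{main}) is the following.

\begin{thm}
Let $k\neq N$, and let the spins be arbitrary.
\begin{itemize}
\item[(a)] $\cT$ is a composition of $N-1$ Fourier transforms, of birational changes
of variables, and of multiplications by powers of rational functions. It induces an
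isomorphism between the skew fields of differential operators in the $M$ variables
of $\Omega$ and in the $M$ coefficients of $B$.
\item[(b)] Over $\cK$, equations (\ref{W1}) and (\ref{W2}) determine the $\Psi_l(t)$
uniquely in terms of $\Psi$.
\item[(c)] With these $\Psi_l$ and the momenta (\ref{alpha}), the substitution
$\Omega^T=\Theta^{-1}\cT\Omega$ identifies the KZ equations (\ref{KZ}) with the
remaining Toda equations (\ref{W3}).
\end{itemize}
\end{thm}

The Theorem is an exact identity of operators, in which a Fourier transform acts by
exchanging multiplications and derivatives. It makes no claim about convergence or
contact terms. On functions for which the successive Fourier transforms exist as
tempered functions, part (a) inverts $\cT$ step by step, so that (\ref{main})
determines $\Omega$.

\subsection{Proof of the Theorem}

Step 1 proves (a) and shows that total derivatives may be dropped in (\ref{T}).
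Step 2 writes the integrand as a matrix element in a BRST complex. Step 3 uses this
to construct functions $\Psi_l$ that obey the Toda equations. Step 4 proves their
uniqueness, which gives (b) and (c).

\subsubsection{Step 1: Reduction to Fourier transforms}

We use a version with punctures of Laumon's diagram \cite{La}. Let $\cB_r$ be the
moduli space of generic vector bundles on $\mathbb P^1$ of rank $N-r+1$ and degree
$d_r+\dots+d_N$, with a full flag at each of $z_1,\dots,z_n$. For $n\geq3$ their only
automorphisms are scalars. We remove these by fixing a vector in the first line of
the flag at $z_1$. The $z_i$ are parameters throughout.

For $r<N$, let $\cX_r\to\cB_{r+1}$ be the vector bundle whose fibre over $E'$ is
\[
{\rm Ext}^1\big(E',\mathcal O(d_r)(-z_1-\dots-z_n)\big).
\]
Its points are extensions $0\to\mathcal O(d_r)\to E\to E'\to0$ split over each
puncture. The splittings lift the flags of $E'$ to flags of $E$ whose hyperplanes
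are transverse to $\mathcal O(d_r)$.

The space $\cX_r$ is also birational to the space of pairs consisting of $E\in\cB_r$
and a map $\mathcal O(d_r)\to E$. Indeed, for $2\leq r<N$ we have $\deg E\geq0$ and
$d_r\leq0$. So $E(-d_r)$ is globally generated for generic $E$, and a generic map is a
subbundle transverse to the flags. For $r=1$ the generic bundle is
$\mathcal O(1)\oplus\mathcal O^{N-1}$, and the map is unique up to a scalar.

By Serre duality, the bundle dual to $\cX_r\to\cB_{r+1}$ has fibre
${\rm Hom}(\mathcal O(d_r-n+2),E')$. For $r\leq N-2$ we have $d_r-n+2=d_{r+1}$, so
this dual bundle is birational to $\cX_{r+1}$. For $r=N-1$ it is the space $\cX_N$ of
polynomials $B$ of degree at most $M$. The fibrewise Fourier transform $\cF_r$ thus
takes functions on $\cX_r$ to functions on $\cX_{r+1}$.

Given $h\in\cN$, glue the trivial bundle on $\C$ to the frame $h\,t^d$ at infinity.
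The resulting bundle is filtered with quotients
$\mathcal O(d_1),\dots,\mathcal O(d_N)$. The two frames provide a flag opposite to
this filtration at each puncture. The groups $\cN_z$ and $\cN_\infty$ are exactly the
changes of frame which preserve these data. Hence, birationally,
\begin{equation}\label{fibre}
\Xi\times\cX_N\simeq\cX_1\times_{\cB_2}\cX_2\times_{\cB_3}\dots\times_{\cB_N}\cX_N ,
\end{equation}
and the $r$-th term of $\langle\psi,h\rangle$ is the Serre pairing between $\cX_r$
and $\cX_{r+1}$.

Replacing $h\,t^d$ by $h\,t^{d-\ep_1}w$ is the Hecke modification along the hyperplane
of the flag at infinity. It identifies $\cB_1$ birationally with the space of $n$
flags in $\C^N$ modulo $SL(N,\C)$. Thus $\Omega$ is a section over $\cB_1$ of a
product of complex powers of the determinant of cohomology and of the graded lines
of the flags. The expression $\tau^{-k}\Omega(p(z_i),w)$ is this section in the
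trivialization given by the filtration.

On $\cX_r$, these line bundles for $E$ are canonically identified with those for
$E'$. If we choose rational trivializations on every $\cB_r$, each identification is
a rational function on $\cX_r$. The same holds for the volume forms on the fibres,
since $\det{\rm Ext}^1$ is a line bundle of the same kind. Therefore
\begin{equation}\label{chain}
\cT=m_N\,\cF_{N-1}\,m_{N-1}\cdots m_2\,\cF_1\,m_1 ,
\end{equation}
where $m_r$ is a product of powers of rational functions on $\cX_r$.

Rescaling the vector at $z_1$ acts on every $\cX_r$ by dilating the fibres, and all
functions in (\ref{chain}) are homogeneous. This is why $B$ may be taken monic.
Accordingly, we only allow homogeneous denominators below. Each factor in
(\ref{chain}), and each change of variables, induces an isomorphism of the skew
fields of differential operators on homogeneous functions. These isomorphisms extend
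to the $\p_{z_i}$, as everything depends rationally on $z$. This proves (a).

Let $\mathcal R$ be the ring of finite sums of products $a_1\cdots a_N$ with $a_r$
rational on $\cX_r$. It is the coordinate ring of the fibre product (\ref{fibre}) of
the generic dilation orbits, which is an affine scheme. So $\mathcal R$ contains all
regular functions on $\Xi$, such as $1/\tau$. Since extensions split over an affine
base, there is also a representative $h$ with coefficients in $\mathcal R$. We allow
$a_N$ to be rational in the individual $y_a$.

Call a differential form \emph{admissible} if its coefficients are
$e^{\langle\psi,h\rangle}\tau^{-k}$ times $\mathcal R$-linear combinations of
derivatives of $\Omega$. An admissible top form is a sum of terms obtained from the
integrand of (\ref{T}) by replacing $\Omega$ with $a_N\cdots a_2\,\mathsf D\Omega$,
where $\mathsf D$ is a differential operator on $\cX_1$. We define the integral of
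such a term as
\begin{equation}\label{formal}
a_Nm_N\,\cF_{N-1}\cdots a_2m_2\,\cF_1\,m_1\mathsf D\,\Omega\ \in\ \cK\cdot\cT\Omega .
\end{equation}
This is well defined because functions on $\cB_{r+1}$ commute with $\cF_r$.

\begin{lem}\label{stokes}
The differential of an admissible form has zero integral.
\end{lem}
\begin{proof}
Linear coordinates on the fibres of the $N-1$ bundles $\cX_r\to\cB_{r+1}$ together
form coordinates on $\Xi$. A derivative in the $r$-th group of coordinates commutes
with the first $r-1$ integrations, in which these coordinates are parameters. It is
then a total derivative under $\cF_r$, and so gives zero.
\end{proof}

\subsubsection{Step 2: The integrand as a BRST matrix element}

For $r<s$, introduce fermions $\eta_{rs},\theta_{rs}$ of dimensions $1$ and $0$, with
$\eta_{rs}(t)\theta_{rs}(t')\sim1/(t-t')$. Let
\begin{equation}
Q=\oint\frac{dt}{2\pi i}\Big(\sum_{r<s}J_{rs}\theta_{rs}
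-\sum_r\psi_r\theta_{r,r+1}+\text{the standard term }\eta\theta\theta\Big)
\end{equation}
be the Drinfeld--Sokolov charge \cite{FF1}. Let $\hat J_{rs}$ be $J_{rs}$ completed by
the usual ghost bilinear of weight $\ep_r-\ep_s$. For a matrix $X(t)$ we write
$\hat J(X)=\oint\frac{dt}{2\pi i}\sum X_{rs}\hat J_{rs}$ on a large circle, and
similarly $\eta(X)$. For strictly upper triangular $X$,
\[
[Q,\eta(X)]=\hat J(X)-\langle\psi,X\rangle ,
\]
where all brackets are graded. We need three known facts about the case $\psi_r=1$,
in which we write $I_{rs}=\hat J_{rs}$ for $r\geq s$.
\begin{itemize}
\item[(i)] The $I_{rs}$ generate the affine algebra of lower triangular matrices. Its
only central term is $I_{rr}(t)I_{ss}(t')\sim\ka\delta_{rs}/(t-t')^2$ \cite{KW}.
\item[(ii)] Define $R_0=1$ and
\begin{equation}\label{AM}
R_r=(q\p+I_{rr})R_{r-1}+\sum_{s<r}(-1)^{r-s}I_{rs}R_{s-1},\qquad
R_N=\sum_lU_l\,(q\p)^{N-l}.
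\end{equation}
Then $[Q,U_l]=0$. This is Theorem 2.1 of \cite{AM}, written for the adjoint operator
and with the decoupled trace current included. Dropping the off-diagonal $I_{rs}$
gives (\ref{miura}).
\item[(iii)] Up to a total derivative and a $Q$-exact term, $(U_1^2-2U_2)/2\ka$ is the
sum $T$ of the Sugawara and ghost stress tensors \cite{FF1,KW}.
\end{itemize}
The factors in any monomial of $U_l$ have disjoint sets of indices. By (i), they have
no singularities with one another.

To pass to our $\psi_r$, put $f_r=A^{\rho_r}$ for $r<N$ and $f_N=A^{\rho_N}B$, so that
$\psi_r=f_{r+1}/f_r$. The diagonal gauge transformation by $f$, applied to currents
and ghosts, preserves the operator products and replaces $\psi_r$ by $1$ in $Q$.
Facts (i)--(iii) therefore hold with
\begin{equation}\label{gauge}
I_{rs}=\frac{f_r}{f_s}\hat J_{rs}+\ka\delta_{rs}\,\p\log f_r ,
\end{equation}
and with $T$ replaced by
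\begin{equation}\label{Tf}
T_f=T+\sum_r\Big(\hat J_{rr}\,\p\log f_r+\frac\ka2(\p\log f_r)^2\Big).
\end{equation}

\paragraph{The states.}
At $z_i$ we insert $\mathcal V_i=\Phi^{j_i}(1|z_i)\prod_{r<s}\theta_{rs}(z_i)$. There
$\theta$ vanishes, $\eta$ and $J$ have at most simple poles, and $J_{rs}$ is regular for
$r>s$. So $\mathcal V_i$ is $Q$-closed, $\hat J_{rs}$ is regular for $r>s$, and the
diagonal currents $\hat J_{rr}$ have residue vector
\[
\sigma_i=-j_i-2\rho .
\]
By (\ref{nu}) and (\ref{alpha}), $\sigma_i+\ka\rho=\nu_i$. Hence near $z_i$
\begin{equation}\label{atz}
I_{rr}=\frac{(\nu_i,\ep_r)}{t-z_i}+O(1),\qquad
I_{rs}=O\big((t-z_i)^{s-r}\big)\quad(r>s).
\end{equation}

Let $\langle\infty|$ be $\langle j_n|(t^{d-\ep_1}w)^{-1}$ times the ghost vacuum on which
$\eta_{rs}=O(t^{d_s-d_r-1})$ and $\theta_{rs}=O(t^{d_r-d_s-1})$. Conjugating the
annihilators of $\langle j_n|$ shows that on this state
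\[
J_{rs}=O(t^{d_s-d_r-1})\quad(r<s),\qquad
\hat J_{rs}=O(t^{d_s-d_r-2})\quad(r>s).
\]
By (\ref{d}) the BRST current is $O(t^{-2})$, so $\langle\infty|Q=0$. The coefficient
of $1/t$ in the diagonal currents $I_{rr}$ has contributions from the WZNW state, the
ghosts and $f$. By (\ref{d}) and (\ref{alpha}), they add up to
\begin{equation}\label{charge}
\big(wj_n+k(d-\ep_1)\big)+\big(\mathbf 1-Nd\big)+\ka\big((n-1)\rho+M\ep_N\big)=\nu_\infty .
\end{equation}
Hence on $\langle\infty|$
\begin{equation}\label{atinf}
I_{rr}=\frac{(\nu_\infty,\ep_r)}t+O(t^{-2}),\qquad I_{rs}=O(t^{s-r-2})\quad(r>s).
\end{equation}

\paragraph{The forms.}
Write $h$ as a finite product of factors $e^{\xi X}$ with $X=t^mE_{rs}$. Let $\dd$ be the
exterior derivative in the parameters $\xi$, and $\mathcal D=\dd+Q$. As in the operator
formalism of string theory \cite{AGMV}, we set
\begin{equation}
G=\prod e^{-[\mathcal D,\,\xi\eta(X)]}
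=e^{\langle\psi,h\rangle}\,h^{-1}\,e^{-\eta(\dd h\,h^{-1})},\qquad
\varpi(O)=\langle\infty|\,G\,O\prod_i\mathcal V_i\,|0\rangle .
\end{equation}
The product is taken in the order reverse to that in $h$, and $h$ acts through $\hat J$.
Since $[\mathcal D,G]=0$ and the states are closed, $\varpi(O)$ is a closed form whenever
$[Q,O]=0$.

In the WZNW sector these matrix elements are defined by (\ref{birk}). In the central
extension of the loop group that factorization acquires a power of the tau function
\cite{SW}, so that
\[
\langle j_n|(h\,t^{d-\ep_1}w)^{-1}\prod_i\Phi^{j_i}(1|z_i)|0\rangle
=\tau(h)^{-k}\,\Omega\big(p(z_1),\dots,p(z_{n-1}),w\big).
\]
Insertions of currents are evaluated by the affine Ward identities. The entries of $p$
and $\gamma$ are polynomial in $\xi$ and $1/\tau$, so all forms that occur are admissible.

In the ghost sector the in-state is the semi-infinite wedge of ${\rm Lie}\,\cN_z$, times one
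Vandermonde factor $\Delta$ for each root. The out-state is that of ${\rm Lie}\,\cN_\infty$.
The ghost factor in $\varpi(1)$ is thus the determinant that defines the quotient Haar form,
and equals $\pm\Delta^{N(N-1)/2}[dh]$. Define
\begin{equation}\label{F}
\lla O\rra=F\int_\Xi\varpi(O),\qquad
F=\prod_{i<i'}(z_i-z_{i'})^{(\rho,\,\ka\rho+\sigma_i+\sigma_{i'})}
\prod_{i,a}(z_i-y_a)^{(\nu_i,\ep_N)}\prod_{a<a'}y_{aa'}^{\ka}.
\end{equation}
Comparing exponents gives
$F\Delta^{N(N-1)/2}=\cP\,\Theta^{-1}\prod_{a<a'}y_{aa'}^{\ka/N}$ up to a constant. So
$\lla1\rra$ is the function $\Psi$ of (\ref{toda}) for $\Omega^T=\Theta^{-1}\cT\Omega$.

\begin{lem}\label{move}
Let $O$ be a $Q$-closed local field of ghost number zero.
\begin{itemize}
\item[(a)] The expansion of $\lla O(t)\rra$ at $t=\infty$ may be computed by placing $O(t)$
to the left of $G$.
\item[(b)] Let $v(t)=O(1/t)$ be diagonal. Varying $G$ in $\lla O\rra$ according to
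$\delta_v\psi_r=(v,e_r)\psi_r$ is equivalent to replacing $G$ by $G\hat J(v)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\delta$ be ${\rm ad}\,O(t)$ in case (a), and $\delta_v+{\rm ad}\,\hat J(v)$ in case (b).
Both are even derivations that annihilate $Q$. In case (b) this holds because
$\theta_{r,r+1}$ has weight $-e_r$. For a factor $e^Z$ of $G$, with $Z=[\mathcal D,\zeta]$,
\[
\delta e^Z=\Big[\mathcal D,\ \sum_{m\geq0}\frac{({\rm ad}Z)^m\delta\zeta}{(m+1)!}\Big]e^Z .
\]
The sum is finite, because ${\rm ad}\,Z$ raises the Cartan weight of a local field without
raising its dimension. For the same reason, conjugation by the other factors of $G$ is
polynomial in $\xi$ and $\dd\xi$. Thus $\delta G=[\mathcal D,Y]G$ with $Y$ polynomial in $\xi$
and $\dd\xi$. Its matrix elements between closed states are differentials of admissible
forms, and they drop out by Lemma~\ref{stokes}. In case (b) we also use
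$\langle\infty|\hat J(v)=0$.
\end{proof}

\subsubsection{Step 3: Correspondence between the differential equations}

Put $\Psi=\lla1\rra$ and $\Psi_l(t)=\lla U_l(t)\rra$. The latter are rational in $t$, with
poles only at the $z_i$ and $y_a$. Since $U_1=\sum_rJ_{rr}+\ka\,\p\log B$, the function $\Psi_1$
has the required form.

\paragraph{The punctures.}
The field $U_l$ is homogeneous of degree $l$ if $\p$ has degree $1$ and $I_{rs}$ has degree
$r-s+1$. By (\ref{atz}), a monomial containing an off-diagonal current has a pole of order less
than $l$ at $z_i$. The other monomials form (\ref{miura}). This gives the first line of
(\ref{W1}). The second line follows in the same way from (\ref{atinf}) and
Lemma~\ref{move}(a).

\paragraph{The points $y_a$.}
Let $U'_l$ now denote the coefficients of $R_{N-1}$. They do not depend on $B$, and have no
singularity with $\hat J_{NN}$. By (\ref{AM}), eq.~(\ref{rec}) holds with $I_N=I_{NN}$, up to
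terms with an undifferentiated factor $I_{Ns}$, $s<N$. These terms vanish at $t=y_a$, because
$f_N$ does. Moreover $I_{NN}(t)=\ka/(t-y_a)+K_a+O(t-y_a)$, where
\[
K_a=\hat J_{NN}(y_a)+\sum_i\frac{\ka\rho_N}{y_a-z_i}+\sum_{a'\neq a}\frac\ka{y_{aa'}} .
\]
So $\Psi_l$ has a simple pole at $y_a$, and $U'_{l-1}(y_a)$ is $Q$-closed, being $\ka^{-1}$
times a residue of $U_l$. Using $q+\ka=1$, we find
\begin{equation}\label{XY}
X_{l,a}=\lla U'_{l-1}(y_a)\rra,\qquad
Y_{l,a}=X_{l+1,a}+\lla\p U'_{l-1}(y_a)+K_aU'_{l-1}(y_a)\rra ,
\end{equation}
with $X_{N+1,a}=0$.

The variation $\p_{y_a}\psi$ is $\delta_v\psi$ for $v=\ep_N/(t-y_a)$. We apply
Lemma~\ref{move}(b) and shrink the contour of $\hat J(v)$. The $y_a$-derivative of $G$ then
amounts to inserting
\[
\hat J_{NN}(y_a)-\sum_i\frac{(\sigma_i,\ep_N)}{y_a-z_i}.
\]
Adding $\p_{y_a}\log F$ gives exactly $K_a$. The last term in (\ref{XY}) is therefore
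$\p_{y_a}X_{l,a}$, which proves (\ref{W2}).

\paragraph{The $z_i$-derivatives.}
So far the KZ equations have not been used. They state that the residue of $T$ at $z_i$
differentiates $\mathcal V_i$ at fixed $h$. As $\varpi(1)$ is closed, any $z$-dependence of the
representative $h$ contributes only an exact form. By (\ref{Tf}),
\begin{equation}\label{resT}
\res_{t=z_i}T_f\,\mathcal V_i=\Big(\p_{z_i}+(\rho,\hat J_{-1})
+\sum_{i'\neq i}\frac{(\rho,\nu_i)}{z_i-z_{i'}}
+\sum_a\frac{(\ep_N,\nu_i)}{z_i-y_a}\Big)\mathcal V_i ,
\end{equation}
where $\hat J_{-1}$ is the vector of modes of the diagonal currents at $z_i$.

The variation $\p_{z_i}\psi$ is $\delta_v\psi$ for $v=\rho/(t-z_i)$. By Lemma~\ref{move}(b), the
$z_i$-derivative of $G$ amounts to inserting
\[
(\rho,\hat J_{-1})-\sum_{i'\neq i}\frac{(\rho,\sigma_{i'})}{z_i-z_{i'}} .
\]
Adding $\p_{z_i}\log F$ and the derivative of $\mathcal V_i$ reproduces (\ref{resT}). Thus
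$\p_{z_i}\Psi=\res_{t=z_i}\lla T_f(t)\rra$. By (iii) and the regularity of $U_1$ at $z_i$, this
is (\ref{W3}).

\subsubsection{Step 4: Uniqueness of the $\Psi_l$}

For $l\geq2$ put $M_l=(l-1)(n-2)-1$. The general solution of (\ref{W1}) is
\[
A(t)^{l-1}\Psi_l(t)=H_l(t)+\Big(\chi_l(\nu_\infty)t^{M_l}
+\sum_i\frac{\chi_l(\nu_i)A'(z_i)^{l-1}}{t-z_i}\Big)\Psi
+\sum_a\frac{\ka A(y_a)^{l-1}X_{l,a}}{t-y_a},
\]
where $H_l(t)=\sum_{m=0}^{M_l-1}H_{l,m}t^m$. The number of unknown functions $H_{l,m}$ is
$\sum_{l=2}^NM_l=M$.

Starting from $X_{1,a}=\Psi$, the recursion (\ref{W2}) expresses $X_{l+1,a}$ through $\Psi$ and
$H_2,\dots,H_l$. By induction, it has differential order at most $l-l'$ in $H_{l',m}$, with
leading part $y_a^mA(y_a)^{1-l'}(-\p_{y_a})^{l-l'}$. The conditions $X_{N+1,a}=0$ are thus $M$
linear equations
\begin{equation}\label{lin}
\sum_{l,m}\mathsf L_{a;l,m}H_{l,m}=\mathsf L_a\Psi ,
\end{equation}
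whose coefficients are differential operators in $y$. The operator $\mathsf L_{a;l,m}$ has
order $N-l$ and principal symbol $y_a^mA(y_a)^{1-l}(-p_a)^{N-l}$, where $p_a$ is the symbol of
$\p_{y_a}$.

The $M$ functions $y^mA(y)^{1-l}(-p)^{N-l}$ are linearly independent. The $a$-th row of the
symbol matrix evaluates them at its own point $(y_a,p_a)$, so this matrix has nonzero
determinant. Suppose that the rows of $\mathsf L$ were left linearly dependent over $\cK$.
Clearing denominators and keeping the terms of highest order would give a dependence between
the rows of the symbol matrix, which is impossible. Hence (\ref{lin}) has a unique solution
over $\cK$, which proves (b). A similar use of skew fields in separation of variables appears
in \cite{ER}.

By (b), equations (\ref{W3}) take the form $\ka\p_{z_i}\Psi=\mathsf H_i\Psi$ with
$\mathsf H_i\in\cK$. By (a), the KZ equations are transformed into
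$\ka\p_{z_i}\Psi=\mathsf H'_i\Psi$ with $\mathsf H'_i\in\cK$. Step 3 produced a solution of
(\ref{W1}) and (\ref{W2}) in $\cK\Psi$, for arbitrary $\Omega$ at fixed $z$, and showed that it
satisfies $-\res_{z_i}\Psi_2=\mathsf H'_i\Psi$. By uniqueness $\mathsf H_i=\mathsf H'_i$. This
proves (c). \qed

\subsection{Functional integral derivation of the relation between correlators}

The Theorem does not say which solution of the Toda equations corresponds to the physical WZNW
correlator. We determine it by extending the calculation of \cite{HS}. Like that calculation,
this one manipulates the functional integral formally. The Theorem does not depend on it.

As in Step 2, $|\tau|^{-2k}\Omega$ is the correlator of the fields $\Phi^{j_i}(1|z_i)$ with the
out-state $\langle j_n|(h\,t^{d-\ep_1}w)^{-1}$. In the representation (\ref{act}), these insertions
impose
\[
\Gamma(z_i)=1,\qquad \Gamma\in h\,\cN_\infty\ \text{ near infinity}.
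\]
They also carry $\phi$-charges. The $\beta\Gamma$ vacua have the same annihilating modes as the
ghost vacua of Step 2 and opposite statistics, hence opposite Cartan charges. The
$\phi$-charges are therefore the charges of $\hat J$. They are $\sigma_i$ at $z_i$, and the first
two terms of (\ref{charge}) at infinity.

Every strictly upper triangular $(0,1)$-form $\mathcal A$ defines a filtered bundle with flags as
in Step 1. So the integrals over $h$ and $\Gamma$ combine into an unconstrained integral over
$\mathcal A=\Gamma^{-1}\bar\p\Gamma$. This change of variables is triangular with respect to the
height of the roots. Its only position-dependent Jacobian comes from integrating the delta
functions at the $z_i$ over the coefficients of $h$. It is $|\Delta|^{-2}$ for each root, and
cancels the first factor of $|\cP|^2$.

Since $\Gamma_{r,r+1}$ vanishes at the poles of $\psi_r$, Stokes' theorem gives
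\[
\langle\psi,h\rangle=\frac1\pi\int d^2t\,\sum_r\psi_r\,\mathcal A_{r,r+1}.
\]
The integral over $\mathcal A$ then sets $\beta_{r,r+1}=\psi_r$ and all other $\beta_{rs}$ to zero.
We are left with the field $\phi$ and the potential $\mu_T\sum_r|\psi_r|^2e^{b(e_r,\phi)}$.

Shifting $b\phi$ by the traceless part of $\log|f|^2$ turns this into the Toda potential. The shift
changes the charges $\sigma_i$ into $\nu_i$, creates the charge $\ka\ep_N$ at each $y_a$, and adds
the third term of (\ref{charge}) at infinity, all taken modulo $\mathbf 1$. It also produces the
ratio of the free-field contractions of the old and new charges. That ratio is
$|F|^{-2}\prod_{a<a'}|y_{aa'}|^{2\ka/N}$. Multiplied by the rest of $|\cP|^2$, it gives
$|\Theta|^2$, and we arrive at (\ref{main}).

\subsection{Comparison with the Ribault--Teschner relation and with Ribault's ansatz}

For $N=2$ we have $\tau=1$ and $p=h^{-1}$. The variables $x_i=-h_{12}(z_i)$ are the usual isospin
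coordinates modulo translations. Then (\ref{T}) is the Fourier transform to
$\mu_i=\res_{z_i}(B/A)$, including the factors $|\mu_i|^{2j_i+2}$ of \cite{RT}. If the field at
infinity is the identity, $j_n=0$, then $\alpha_n=0$. In that case (\ref{main}) is the relation of
\cite{RT} for $n-1$ fields.

For $N=3$ we can give the inverse transform in closed form. Take $g_n=w$ and
\[
g_i=(1+v_{i,1}E_{12}+v_{i,2}E_{13})(1+x_iE_{23}).
\]
The Fourier transform of $\Omega$ in the $v_i\in\C^2$ has the form
$\delta^{(4)}(\sum_i\mu_i)\,\widehat\Omega(\mu,x)$. Define two polynomials of degree $n-3$ by
\[
(P_1,P_2)(t)=A(t)\sum_i\frac{\mu_i}{t-z_i}.
\]
Let $c$ be the leading coefficient of $P_1$, let $\ell_i=P_1(z_i)-x_iP_2(z_i)$, and let
${\rm Res}(P_1,P_2)$ be the resultant. We show in the Appendix that (\ref{main}) becomes
\begin{multline}\label{N3}
\widehat\Omega(\mu,x)=C'\,\big|{\rm Res}(P_1,P_2)\big|^{2-2k}\,|c|^{2(j_n,e_1)}
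\prod_i|\ell_i|^{2(j_i,e_2)}\\
\times|\Delta|^4\int d^{2M+2}B\;e^{-S(B)+{\rm c.c.}}\,|u|^{2s}\,|\Theta/\cP|^2\,\Omega^T(y|z).
\end{multline}
Here $M=3n-8$, the integral is over the coefficients of $B=u\prod_a(t-y_a)$, the factor $\cP$ is
evaluated at $u=1$, and
\begin{align}
S(B)&=\sum_{t:\,P_1(t)=0}\frac{B(t)}{A(t)P_1'(t)P_2(t)}
-\sum_i\frac{x_iB(z_i)}{A'(z_i)P_1(z_i)\,\ell_i},\label{S}\\
s&=(k-5)(n-3)-3+\sum_i(j_i,\ep_3)+(j_n,\ep_2).\label{s}
\end{align}

The ansatz tested in \cite{Ri} combined a twist function of $y$ and $z$ with a kernel independent
of the level. Formula (\ref{N3}) is not of that form, because the factor
$|{\rm Res}(P_1,P_2)|^{-2k}$ couples the level to the isospin variables. It is therefore consistent
with the negative result of \cite{Ri}. We also have $3n-8$ degenerate fields instead of $3n-6$,
because our first Fourier transform is adapted to the flag at infinity.

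\section{Critical level limit}

The transform $\cT$ is regular at $k=N$, where $\ka=0$ and $\Theta=1$. In deriving (\ref{W1}) and
(\ref{W2}) we used $\ka\neq0$ only to see that $U'_{l-1}(y_a)$ is $Q$-closed. That identity is
polynomial in $\ka$, so both equations remain true at $\ka=0$, with $X_{l,a}$ defined by (\ref{XY}).

At this level each $U_l$ is cohomologous to a central field $\mathsf S_l$ of the affine algebra
\cite{FF2}. Central fields are unchanged by the gauge transformations $f$ and $p$. They act on
$\Omega$ as the generating functions of the Gaudin Hamiltonians \cite{FFR}. Hence
$\Psi_l(t)=\cT\,\mathsf S_l(t)\Omega$.

Suppose that $\mathsf S_l(t)\Omega=s_l(t)\Omega$, with $s_0=1$ and $s_1=0$. Then
$Y_{l,a}=s_l(y_a)\Psi$, and (\ref{W2}) reduces to
\begin{equation}
\sum_{l=0}^N(-\p_{y_a})^{N-l}\big(s_l(y_a)\,\Psi\big)=0,\qquad a=1,\dots,M .
\end{equation}
Each of these equations involves a single variable. In the same algebraic sense as in the Theorem,
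$\cT$ thus separates the variables of the $sl_N$ Gaudin model with arbitrary spins. Separated
equations of this kind are due to Sklyanin for $N=2$ (see \cite{Fr}), and were derived for $N=3$ in
\cite{Ri}.

\appendix
\section{The kernel for $N=3$}

Put $D=n-3$, so that $d-\ep_1=(0,-D,D)$. Let $h',p',\gamma'$ be the lower right $2\times2$ blocks of
$h,p,\gamma w^{-1}$. They satisfy $p'h'\,{\rm diag}(t^{-D},t^D)=\gamma'$. By global invariance we may
relax $\gamma'(\infty)=1$ to the condition that $\gamma'(\infty)$ be lower triangular. Write
$p'=(P,R)$ in columns. Then $\det(P,R)=1$, $\deg P\leq D$, and
\begin{equation}\label{h23}
h_{23}=-R_1/P_1+O(t^{-2D-1}).
\end{equation}

\paragraph{The first row.}
Let $\zeta=(h_{12},h_{13})$. The first row of (\ref{birk}) says that the coordinate $v_i$ of $p(z_i)$
is minus the value at $z_i$ of the polynomial part of $\zeta(p'h')^{-1}$. Since
$h_{12}=\zeta(p'h')^{-1}P$, the first term of $\langle\psi,h\rangle$ is $-\sum_iv_i\cdot\mu_i$ with
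$\mu_i=P(z_i)/A'(z_i)$. The integral over $\zeta$ therefore produces $\widehat\Omega$, and $P$ is the
pair of polynomials used in (\ref{N3}).

We compute the Jacobian from the transposed map. Up to the factor $\Delta^2$ and a unitriangular
change of basis, it sends a pair $\tilde P$ of polynomials of degree at most $D$ to
$(\tilde c/c,\ \det(P,\tilde P))$, where $\tilde c$ is the coefficient of $t^D$ in $\tilde P_1$. Its
determinant is Sylvester's. So the measure on the $v_i$ modulo translations is
$\pm\Delta^2\,{\rm Res}(P_1,P_2)$ times that on $\zeta$.

\paragraph{The second row.}
The function $\tau$ is the $D\times D$ Hankel determinant of the coefficients of
$t^{-1},\dots,t^{1-2D}$ in $h_{23}$. At the zeros $t_m$ of $P_1$ we have $R_1=-1/P_2$. So
(\ref{h23}) gives
\[
\tau=\pm\prod_{m<m'}(t_m-t_{m'})^2\prod_m\frac1{P_1'(t_m)P_2(t_m)}
=\pm\frac1{{\rm Res}(P_1,P_2)} .
\]
The flag at $z_i$ has coordinate $x_i$ when $R(z_i)=(x_i,1)^T/\ell_i$. The second term of
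$\langle\psi,h\rangle$ is the sum of the finite residues of $-BR_1/(AP_1)$, which is (\ref{S}).
Passing from $p'(z_i)$ and $\gamma'(\infty)$ to the matrices $g_i$ and $g_n$ by (\ref{hom}) gives the
factors $|\ell_i|^{-2(j_i,e_2)}$ and $|c|^{-2(j_n,e_1)}$. Up to a constant, we obtain
\[
\frac{\cT\Omega}{|\cP|^2}=|\Delta|^{-4}\int\big|[dh_{23}]\big|^2\,e^{S(B)-{\rm c.c.}}\,
\big|{\rm Res}(P_1,P_2)\big|^{2k-2}|c|^{-2(j_n,e_1)}\prod_i|\ell_i|^{-2(j_i,e_2)}\,\widehat\Omega .
\]
The $M+1$ coefficients of $h_{23}$ in (\ref{slice}) are paired unimodularly with those of $B$.
Rescaling the last column of $h$ rescales $5n-12$ integration variables, and $\tau$ has degree $D$
in them. Together with (\ref{hom}), this shows that the right-hand side depends on $u$ through
$|u|^{2s}$, with $s$ as in (\ref{s}). Fourier inversion in $B$ now gives (\ref{N3}).

\end{document}
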